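# Orbit Equivalence of Geodesic Flows on Two-Step Nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two geodesic flows are orbit equivalent if a homeomorphism of the unit tangent bundles carries orbits to orbits, with no condition on time. We show that the orbits of the geodesic flow determine a compact 2-step Riemannian nilmanifold, among nilmanifolds, up to affine equivalence and an almost inner automorphism. For an open dense set of metrics on every 2-step nilmanifold, and for all the classes in which Gordon and Mao proved conjugacy rigidity, orbit equivalence is the same as affine equivalence.

## Introduction

Let $M$ and $M'$ be compact Riemannian manifolds. An *orbit equivalence* of their geodesic flows is a homeomorphism $F:SM\to SM'$ of the unit tangent bundles which maps orbits onto orbits. It is a *conjugacy* if it also preserves time. The manifolds are *affinely equivalent* if some diffeomorphism matches their Levi-Civita connections. When the universal cover is de Rham irreducible, this means that they are homothetic.

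An affine equivalence induces an orbit equivalence. The converse fails badly in general: all negatively curved metrics on a compact manifold have orbit equivalent geodesic flows [Gr].

**Question.** Which compact Riemannian manifolds are determined up to affine equivalence, within a given class, by the orbits of their geodesic flows?

We study compact Riemannian nilmanifolds $(\Gamma\backslash N,g)$. Here $N$ is a simply connected nilpotent Lie group, $\Gamma$ is a lattice, and $g$ is left-invariant. The term "2-step" excludes tori. Call a nilmanifold *orbitally rigid* if every nilmanifold with an orbit equivalent geodesic flow is affinely equivalent to it.

The earlier work on 2-step nilmanifolds concerns conjugacies. Eberlein [E] showed, using the marked length spectrum, that two such manifolds with conjugate flows differ by a $\Gamma$-almost inner automorphism. Gordon and Mao [GM] showed that this automorphism is almost inner of continuous type. They also proved $C^0$ conjugacy rigidity for nilmanifolds of Heisenberg type, and $C^2$ conjugacy rigidity for those which are irrational or strongly in resonance. Fanaï [F] obtained $C^0$ rigidity in the strongly resonant case under a uniformity condition. Gordon, Mao and Schueth [GMS] proved rigidity of all 2-step nilmanifolds under symplectic conjugacies.

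An orbit equivalence need not preserve the lengths of closed geodesics, so the starting point of these arguments is unavailable. Our first result has no hypothesis on the metric or the Lie algebra. The terminology is recalled in 1.5.

**Theorem 1.** *Let $M=(\Gamma\backslash N,g)$ be a compact 2-step nilmanifold, and let $M'$ be a compact nilmanifold with an orbit equivalent geodesic flow. Then $M'$ is affinely equivalent to $(\Phi(\Gamma)\backslash N,g)$ for some almost inner automorphism $\Phi$ of continuous type. If $(N,g)$ is de Rham irreducible, then, after a constant rescaling, $M'$ is locally isometric and Laplace isospectral to $M$.*

**Theorem 2.** *On every compact 2-step nilmanifold $\Gamma\backslash N$, all left-invariant metrics outside a proper algebraic subset are orbitally rigid.*

**Theorem 3.** *A compact 2-step nilmanifold with Lie algebra $\mathcal N$ is orbitally rigid in each of the following cases:*

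1. *it is of Heisenberg type, strongly in resonance, or irrational;*
2. *every almost inner derivation of continuous type is inner;*
3. *$[\mathcal N,\mathcal N]$ is one-dimensional;*
4. *$\mathcal N$ is the orthogonal sum of two nonzero ideals.*

Case (4) includes every metric when the center is larger than $[\mathcal N,\mathcal N]$. In particular, it includes $M\times S^1$ for every 2-step nilmanifold $M$.

For a conjugacy, the affine equivalences we construct are isometries (Remark 2.11). Thus the four main theorems of [GM] all extend to homeomorphisms that merely preserve orbits. We do not prove that every 2-step nilmanifold is orbitally rigid. Theorem 3.1 gives our most general criterion, and Remark 3.4 describes what remains.

Section one collects background. Section two proves Theorem 1. Its main step identifies frequencies of the two flows near the horizontal directions and continues this identification to the central directions by a dimension argument. Section three proves Theorems 2 and 3.

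From [GM] we borrow the coordinates for $F$, the device of following almost horizontal geodesics for a long time, and the splitting into invariant subspaces. The use of frequencies as orbital invariants is familiar from integrable systems [BF]. A splitting like that in 2.9 occurs for projectively equivalent metrics on Carnot groups [JMZ].

## 1. Preliminaries

**1.1 Notation.** Let $\mathcal N$ be a 2-step nilpotent Lie algebra with an inner product. Put $\mathcal Z=[\mathcal N,\mathcal N]$ and $\mathcal V=\mathcal Z^\perp$, and define skew operators $J_z$ on $\mathcal V$ by
$$\langle J_zu,v\rangle=\langle z,[u,v]\rangle\qquad(z\in\mathcal Z).$$
The map $z\mapsto J_z$ is injective. A subspace of $\mathcal V$ is *invariant* if every $J_z$ preserves it. Orthogonal invariant subspaces commute.

**1.2 Geodesics** ([E]). Left translation identifies $SM$ with $M\times S(\mathcal N)$. We write its points as $p=(m,v+z)$, and regard $v\in\mathcal V$ and $z\in\mathcal Z$ as functions on $SM$. The geodesic flow is $G^t$. A curve $\exp(x(t)+y(t))$, with $x\in\mathcal V$ and $y\in\mathcal Z$, is a geodesic exactly when
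$$\dot x=v,\qquad \dot y-\tfrac12[x,\dot x]=z,\qquad \dot v=J_zv,\qquad \dot z=0.$$

**1.3 Notation.** Call $z\in\mathcal Z$ *regular* if $J_z$ has the greatest possible number of distinct eigenvalues. The regular elements form an open dense cone. On each of its components the multiplicities are constant, and the eigenvalues and eigenprojections are real analytic. Write the nonzero eigenvalues as $\pm i\theta_1,\dots,\pm i\theta_q$, with $0<\theta_1<\dots<\theta_q$.

Let $P_\lambda$ be the orthogonal projection of $\mathcal V\otimes\mathbb C$ onto $\ker(J_z-i\lambda)$, and put $v_\lambda=P_\lambda v$. We write $\partial_\delta$ for the derivative with respect to $z$ in the direction $\delta$.

**1.4 Lemma.** *Let $z$ be regular, let $i\lambda\ne0$ be an eigenvalue of $J_z$, and let $\delta\in\mathcal Z$, $v\in\mathcal V$.*

(a) $P_\lambda J_\delta P_\lambda=i(\partial_\delta\lambda)P_\lambda$.

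(b) $\displaystyle |v_\lambda|^2\,\partial_\delta^2\lambda=2\sum_{\mu\ne\lambda}\frac{|P_\mu J_\delta v_\lambda|^2}{\lambda-\mu}$.

(c) *If all $v_{\theta_j}$ are nonzero and $J_\delta e^{sJ_z}v=0$ for all $s$, then $\delta=0$.*

*Proof.* Put $u(t)=P_\lambda(z+t\delta)v_\lambda$. Differentiating $(J_{z+t\delta}-i\lambda(z+t\delta))u(t)=0$ once gives (a) and determines $P_\mu\dot u(0)$ for $\mu\ne\lambda$. Differentiating twice and pairing with $v_\lambda$ gives (b).

In (c), $J_\delta$ kills each $v_{\pm\theta_j}$. Hence the numbers $\pm i\theta_j(z)$ remain eigenvalues of $J_{z+t\delta}$. By regularity, $\operatorname{tr}J_{z+t\delta}^2$ is constant for small $t$, so $\delta=0$. ∎

**1.5 Definitions** ([GM], [GW]). The nilmanifold is of *Heisenberg type* if $J_z^2=-|z|^2\operatorname{Id}$. It is *strongly in resonance* if for each $z\ne0$ some $e^{tJ_z}$ equals $-\operatorname{Id}$. It is *irrational* if, for a dense set of $z$, the number $1$ and the distinct absolute values of the eigenvalues of $J_z$ are rationally independent.

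A linear map $\phi:\mathcal V\to\mathcal Z$, extended by zero on $\mathcal Z$, is a derivation. It is *almost inner* if $\phi v=[v,\beta(v)]$ for some map $\beta:S(\mathcal V)\to\mathcal V$. It is of *continuous type* if $\beta$ can be chosen continuous, and *inner* if $\beta$ can be chosen constant. The same terms apply to the automorphism $\Phi$ with differential $\operatorname{Id}-\phi$.

**1.6 Quoted results.**

(a) An isomorphism between lattices in simply connected nilpotent Lie groups extends to the groups (Malcev; see [R]).

(b) The flow $m\mapsto m\exp(tv)$ on $\Gamma\backslash N$ is minimal if the induced linear flow on the torus $\Gamma[N,N]\backslash N$ is minimal [AGH].

(c) A connected $n$-manifold cannot be disconnected by a subset of topological dimension at most $n-2$ [HW, Chapter IV].

(d) A semialgebraic set has the same dimension as its closure. If it projects to $\mathbb R^k$ with fibers of dimension at most $l$, its dimension is at most $k+l$ [BCR].

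(e) If $\Phi$ is almost inner, then $(\Gamma\backslash N,g)$ and $(\Phi(\Gamma)\backslash N,g)$ are isospectral [GW].

## 2. Orbit Equivalence

Throughout this section, $F:SM\to SM'$ is an orbit equivalence as in Theorem 1.

**2.1 Notation and Remarks.** (a) The flows have no fixed points, so flow boxes give a continuous function $\tau$ with
$$F(G^tp)=G'^{\,\tau(t,p)}F(p),\qquad \tau(0,p)=0.$$
Each $\tau(\cdot,p)$ is a homeomorphism of $\mathbb R$. After composing $F$ with $u\mapsto-u$ if necessary, all of them are increasing.

(b) Since $\dim M=\dim M'\ge3$, the map $F$ induces an isomorphism of the lattices. By 1.6(a), we may assume that $M'=(\Gamma\backslash N,g')$ and that $F$ has a lift commuting with $\Gamma$.

(c) There are positive symmetric operators $A$ on $\mathcal V$ and $C$ on $\mathcal Z$, and a linear map $\phi:\mathcal V\to\mathcal Z$, such that
$$|v+\phi v+z|_{g'}^2=\langle Av,v\rangle+\langle Cz,z\rangle.$$
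Put $|v|_A^2=\langle Av,v\rangle$. In the coordinates $v'+\phi v'+z'$, the geodesic equations of $g'$ are
$$\dot z'=0,\qquad \dot v'=J'_{z'}v',\qquad\text{where } J'_z=A^{-1}J_{Cz}.$$
The $J'_z$ are the operators of 1.1 for $g'$. Replacing $F$ by $F^{-1}$ interchanges $J$ and $J'$ and replaces $A$ by $A^{-1}$.

(d) By (b), we can write
$$F(m,v+z)=\bigl(m\exp(B+D),\ v'+\phi v'+z'\bigr),$$
where $B,v':SM\to\mathcal V$ and $D,z':SM\to\mathcal Z$ are continuous, hence bounded.

In exponential coordinates the image geodesic has $x'=x+B$ and $y'=y+D+\frac12[x,B]$. Along each orbit, therefore, $z'$ is constant and
$$dB=v'\,d\tau-v\,dt,\tag{1}$$
$$dv'=J'_{z'}v'\,d\tau=J'_{z'}(v\,dt+dB),\tag{2}$$
$$dD-\tfrac12[B,dB]+[v,B]\,dt+z\,dt=\phi(v\,dt+dB)+z'\,d\tau.\tag{3}$$
Since $\tau$ is monotone, these are identities between Stieltjes differentials of continuous functions of locally bounded variation. No differentiability of $F$ is involved.

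(e) Given $m\in M$, a unit vector $v\in\mathcal V$ and $z\in\mathcal Z$, put
$$p_\epsilon=(m,c_\epsilon v+\epsilon z),\quad c_\epsilon=\sqrt{1-\epsilon^2|z|^2},\quad v(s)=e^{sJ_z}v,\quad X(s)=\int_0^sv(\sigma)\,d\sigma.$$
The velocity component of $G^{s/\epsilon}p_\epsilon$ is $c_\epsilon v(s)+\epsilon z$.

**2.2 Proposition.** *At points with $z=0$, we have $z'=0$ and $v'=v/|v|_A$.*

*Proof.* On such an orbit $v$ is constant. Integrating (2) and using boundedness gives $J_{Cz'(m,v)}v=0$.

Let $z\in\mathcal Z$. We have $z'(G^{1/\epsilon}p_\epsilon)=z'(p_\epsilon)$. Passing to a convergent subsequence gives a point $m_*$ with $z'(m_*,e^{J_z}v)=z'(m,v)$. By iteration, $J_{Cz'(m,v)}$ kills every vector $e^{J_{z_1}}\cdots e^{J_{z_k}}v$. Hence it kills the smallest invariant subspace containing $v$.

Split $\mathcal V$ orthogonally into irreducible invariant subspaces. If $v$ has a nonzero component in each, the subspace just found projects onto each of them. Then $J_{Cz'(m,v)}=0$, so $z'(m,v)=0$. Such $v$ are dense, which proves the first assertion.

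Now $v'$ is constant on the orbit. By (1) it is a positive multiple of $v$, and $|v'|_A=1$. ∎

**2.3 Proposition.** *The operator $A$ commutes with every $J_z$.*

*Proof.* Put $u(s)=v(s)/|v(s)|_A$ and $\eta_\epsilon=z'(p_\epsilon)/\epsilon$. Integrate (2) from $0$ to $s/\epsilon$. Since $z'(p_\epsilon)\to0$ and $B$ is bounded, 2.2 gives
$$u(s)-u(0)=\lim_{\epsilon\to0}J'_{\eta_\epsilon}X(s).\tag{4}$$
A finite-dimensional space of functions is closed under pointwise limits. Thus $u(s)-u(0)=J'_\eta X(s)$ for some $\eta$.

Since $u$ is bounded, it is a trigonometric polynomial, that is, a finite sum of exponentials with real frequencies. So are the real functions $\langle Au,v\rangle=|v(s)|_A$ and $\langle u,v\rangle=1/|v(s)|_A$. Their highest frequencies are nonnegative and add up to zero, so both functions are constant. Hence $e^{sJ_z}$ preserves $|\cdot|_A$. ∎

Let $\mathcal V_c=\ker(A-c)$. These subspaces are preserved by $J$ and $J'$, and each $J'_z$ is skew for both inner products on $\mathcal V$.

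**2.4 Notation.** Fix a component $U$ of the regular set, and let $\rho$ be the maximal rank of the $J_z$. It is also the maximal rank of the $J'_z$. The set
$$\Omega=\{(m,v+z)\in SM:\ z\in U,\ v\in\operatorname{Im}J_z\}$$
is a connected, flow-invariant analytic manifold of dimension $\dim M+\dim\mathcal Z+\rho-1$. On it define the real vector-valued functions
$$r=\sum_{\lambda\ne0}\frac{v_\lambda}{i\lambda},\qquad
b=z+\frac12\sum_{\lambda\neq0}\frac{[v_\lambda,v_{-\lambda}]}{i\lambda},\qquad
\chi=-\frac12\sum_{\lambda,\mu,\lambda+\mu\ne0}\frac{[v_\lambda,v_\mu]}{\lambda(\lambda+\mu)}.$$
Along orbits, $b$ is constant, $\dot r=v$, and $z+\frac12[r,v]=b+\dot\chi$. Put $\tilde m=m\exp(-r-\chi)$. By 1.2, the flow on $\Omega$ is
$$(\tilde m,v,z)\longmapsto(\tilde m\exp(tb),\ e^{tJ_z}v,\ z).$$

Let $T=[N,N]/(\Gamma\cap[N,N])$. The torus $\mathbb T=(\mathbb R/2\pi\mathbb Z)^q\times T$ acts on $\Omega$ in these coordinates. Its $j$-th angle $\alpha_j$ multiplies $v_{\pm\theta_j}$ by $e^{\pm i\alpha_j}$, and $T$ translates $\tilde m$. Then
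$$G^tp=\exp(t\omega(p))\cdot p,\qquad \omega=(\theta_1,\dots,\theta_q,b).$$
Let $\mathbb T_0$ be the closed subgroup generated by all the $\exp(t\omega(p))$. Call $p$ *generic* if $\exp(\mathbb R\omega(p))$ is dense in $\mathbb T_0$.

**2.5 Lemma.** *Generic points are dense in $\Omega$, and $T\subset\mathbb T_0$.*

*Proof.* The differential of a character of $\mathbb T$ is given by a pair $(k,l)\in\mathbb Z^q\times\mathcal Z$. By 1.4(a), its value on $\omega$ is
$$\sum_jk_j\theta_j+\langle l,z\rangle+\sum_j|v_{\theta_j}|^2\frac{\partial_l\theta_j}{\theta_j}.$$
If the character is nontrivial on $\mathbb T_0$, this analytic function has a nowhere dense zero set. Baire's theorem gives the first assertion.

If the character is trivial on $\mathbb T_0$, the function vanishes on $\Omega$. By homogeneity it vanishes for all $z\in U$ and $v\in\operatorname{Im}J_z$. Thus $\partial_l\theta_j=0$ for each $j$, and $\langle l,z\rangle=-\sum k_j\theta_j$. Applying $\partial_l$ gives $|l|^2=0$, so the character is trivial on $T$. ∎

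**2.6 Lemma.** *There are continuous functions $a>0$ and $h$ on $\Omega$, with $a$ flow-invariant, such that*
$$\tau(t,p)=a(p)t+h(G^tp)-h(p).$$

*Proof.* Put $r'=r+B$, so that $dr'=v'\,d\tau$. Equation (3) becomes
$$z'\,d\tau+\tfrac12[r',dr']=b\,dt+d\bigl(\chi+D+\tfrac12[r,B]-\phi r'\bigr).$$
By (2), the vector $\nu=Av'-J_{Cz'}r'$ is constant on orbits, and
$$\langle Cz',[r',dr']\rangle=|v'|_A^2\,d\tau-d\langle\nu,r'\rangle.$$
Pairing the first identity with $Cz'$ therefore gives
$$\bigl(\langle Cz',z'\rangle+\tfrac12|v'|_A^2\bigr)\,d\tau=\langle Cz',b\rangle\,dt+dh_1,$$
with $h_1$ continuous on $\Omega$. The coefficient on the left is flow-invariant and at least $\frac12$, so we may divide by it. Finally, $a>0$ because $\tau\to\infty$ as $t\to\infty$, while $h$ is bounded on each $\mathbb T$-orbit. ∎

Put $w=e^{-hJ'_{z'}}v'$. Then $w(G^tp)=e^{taJ'_{z'}}w(p)$. Define continuous functions on $\Omega$ by
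$$w_j(p)=\int_{\mathbb T_0}e^{-i\alpha_j(\gamma)}\,w(\gamma\cdot p)\,d\gamma,$$
using Haar probability measure. At a generic point, this integral is the time average of $e^{-i\theta_jt}w(G^tp)$. There it equals the component of $w(p)$ in $\ker(aJ'_{z'}-i\theta_j(z))$. By continuity,
$$aJ'_{z'}w_j=i\theta_j(z)\,w_j\qquad\text{on }\Omega.\tag{5}$$

**2.7 Proposition.** *If $i\theta_j(z)$ is an eigenvalue of $J_z|_{\mathcal V_c}$ for $z\in U$, then it is an eigenvalue of $aJ'_{z'}|_{\mathcal V_c}$ at every point of $\Omega$.*

*Proof.* Let $\Omega_1\subset\Omega$ be the open set on which the $\mathcal V_c\otimes\mathbb C$-component of $w_j$ is nonzero. By (5), it suffices to show that $\Omega_1$ is dense.

*Step 1: $\Omega_1$ is nonempty.* Choose unit vectors $z_*\in U$ and $v_*\in\mathcal V_c$ with $J_{z_*}^2v_*=-\theta_j(z_*)^2v_*$. Take generic points $p_n=(m_n,v_n+z_n)$ such that $v_n\to v_*$, $z_n\to0$ and $z_n/|z_n|\to z_*$. Let $e_n$ be the $\mathcal V_c\otimes\mathbb C$-component of $P_{\theta_j}(z_n)v_n$. Using the Hermitian inner product, put
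$$f_n(s)=\bigl(e^{sJ'_{z'(p_n)}}v'(p_n),\,e_n\bigr).$$
By 2.2, 2.3 and the uniform continuity of $v'$,
$$f_n(\tau(t,p_n))=\frac1{2\sqrt c}\,e^{i\theta_j(z_n)t}+o(1)\quad\text{uniformly for }t\in\mathbb R.\tag{6}$$
In particular, $|f_n|^2$ tends uniformly to a positive constant.

Each $f_n$ is a sum of at most $\dim\mathcal V$ exponentials. List them in order of frequency. Pass to a subsequence along which their number is constant and their coefficients converge.

Exactly one coefficient has a nonzero limit. Indeed, if there were several, take the first and the last of them. The Fourier coefficient of $|f_n|^2$ at the difference of their frequencies would then not tend to zero.

Hence $f_n(s)=\kappa_ne^{i\lambda_ns}+o(1)$ uniformly. By (6), the continuous function $\lambda_n\tau(t,p_n)-\theta_j(z_n)t$ is bounded in $t$ when $n$ is large. Lemma 2.6 gives $a(p_n)\lambda_n=\theta_j(z_n)$. Since $\kappa_n\ne0$ and $p_n$ is generic, $p_n\in\Omega_1$.

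*Step 2: the boundary of $\Omega_1$ has codimension at least two.* Let $\mathcal S$ be the set of pairs $(u,\eta)\in\mathcal V\times\mathcal Z$ such that $u\in\operatorname{Im}J'_\eta$ and $u$ is orthogonal to some eigenspace of $(J'_\eta)^2|_{\mathcal V_c}$ with nonzero eigenvalue. This is a semialgebraic cone. Such eigenspaces have dimension at least two, so the fiber of $\mathcal S$ over each $\eta$ has dimension at most $\rho-2$. By 1.6(d), the set $\mathcal S_1$ of $g'$-unit vectors in $\overline{\mathcal S}$ has dimension at most $\dim\mathcal Z+\rho-3$.

Let $p$ lie in the boundary $\partial\Omega_1$, taken in $\Omega$. Approximate it by generic points $p_n\in\Omega_1$. The component $x$ is bounded along their geodesics, hence so is $x'=x+B$. Thus $v'(p_n)\in\operatorname{Im}J'_{z'(p_n)}$.

At $p_n$, the number $-(\theta_j/a)^2$ is an eigenvalue of $(J'_{z'})^2|_{\mathcal V_c}$. The component of $v'(p_n)$ in this eigenspace tends to zero, because $p\notin\Omega_1$ and $w_j$ is continuous. Deleting that component produces points of $\mathcal S$ which converge to $(v'(p),z'(p))$.

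Consequently $F(\partial\Omega_1)\subset M\times\mathcal S_1$. Since $F$ is a homeomorphism,
$$\dim\partial\Omega_1\le\dim\Omega-2.$$

By 1.6(c), $\Omega\setminus\partial\Omega_1$ is connected. Its subset $\Omega_1$ is open, closed and nonempty, and so is all of it. Hence $\Omega_1$ is dense. ∎

**2.8 Proposition.** *At points of $\Omega$ with $v=0$, we have $v'=0$ and $az'=z$.*

*Proof.* Let $q'$ be the number defined in 1.3 for $g'$. Proposition 2.7 gives $q'\ge q$, and its application to $F^{-1}$ gives $q\ge q'$. Therefore $\pm i\theta_1(z),\dots,\pm i\theta_q(z)$ are all the nonzero eigenvalues of $aJ'_{z'}$. As in Step 2, $w\in\operatorname{Im}J'_{z'}$. It follows that
$$w=\sum_j(w_j+\overline{w_j})$$
at generic points, and hence everywhere on $\Omega$.

By definition, $w_j(G^tp)=e^{i\theta_jt}w_j(p)$. By 2.5, $w_j$ is also $T$-invariant. If $v=0$, the orbit of $p$ lies in a $T$-orbit, so $w_j(p)=0$. Thus $v'=0$.

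Equation (1) now shows that $B$ is constant on this orbit, and (3) reads $dD+z\,dt=z'\,d\tau$. Averaging in time gives $z=az'$. ∎

**2.9 Corollary.** *We have $J'_z=J_z$ for every $z\in\mathcal Z$.*

*Proof.* Apply 2.7 at $v=0$ and use 2.8. We obtain
$$\|J_z|_{\mathcal V_c}\|\le\|J'_z|_{\mathcal V_c}\|$$
in operator norm, for regular $z$ and hence for all $z$. The map $F^{-1}$ gives the reverse inequality.

If $Cz=c'z$, then $J'_z=(c'/c)J_z$ on $\mathcal V_c$. Since $c'/c>0$, equality of the norms forces $J'_z=J_z$ there. The eigenvectors of $C$ span $\mathcal Z$, and the corollary follows. ∎

Let $\Phi$ be the automorphism with differential $\operatorname{Id}-\phi$. The metric $\Phi^*g$ corresponds in 2.1(c) to $A=\operatorname{Id}$, $C=\operatorname{Id}$ and the same $\phi$. By 2.9 it has the same geodesic equations as $g'$, and so the same connection. Rescaling tangent vectors gives an orbit equivalence between the two. **From now on we replace $g'$ by $\Phi^*g$, so that $A$ and $C$ are identities.**

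**2.10 Proposition.** *The component of $B(m,v)$ orthogonal to $v\in S(\mathcal V)$ is a continuous function $\beta(v)$ independent of $m$, and*
$$\phi v=[v,\beta(v)].\tag{7}$$

*Proof.* By 2.2 and (1), $dB=v(d\tau-dt)$ when $z=0$. The orthogonal component $B^\perp$ is therefore constant along $m\exp(tv)$. By 1.6(b), it is independent of $m$ for a dense set of $v$, and hence for all $v$. Equation (3) becomes
$$\bigl([v,\beta(v)]-\phi v\bigr)\,dt=d\bigl(\phi B+\tfrac12[\beta(v),B]-D\bigr).$$
The function on the right is bounded, which proves (7). ∎

*Proof of Theorem 1.* The original $M'$ is affinely equivalent to $(\Gamma\backslash N,\Phi^*g)$, which is isometric to $(\Phi(\Gamma)\backslash N,g)$. By 2.10, $\Phi$ is almost inner of continuous type. In the irreducible case an affine equivalence is a homothety, and 1.6(e) gives the last assertion. ∎

**2.11 Remark.** If the original $F$ is a conjugacy, then $\tau=t$. Equation (1) at $z=0$ gives $v'=v$, so $A=\operatorname{Id}$ by 2.2. Then $C=\operatorname{Id}$ by 2.9, and the affine equivalence is an isometry.

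## 3. Rigid Classes of Nilmanifolds

We keep the notation of section two. To prove orbital rigidity, it suffices to show that $\phi$ is inner. Indeed, a left translation then induces an isometry from $(\Gamma\backslash N,g)$ to $(\Phi(\Gamma)\backslash N,g)$.

**3.1 Theorem.** *Suppose $\mathcal V$ is an orthogonal sum of invariant subspaces, on each of which the restricted operators $J_z$ satisfy one of the following conditions:*

(a) *some $J_z$ of maximal rank has only simple nonzero eigenvalues;*

(b) *for some $z$, no eigenvalue of $J_z$ is the sum of two eigenvalues, equal or not;*

(c) *some $J_z$ is invertible, and for some $k$ the polynomial $\operatorname{tr}J_z^2$ does not divide $\operatorname{tr}J_z^{2k}$.*

*Then $\phi$ is inner, and $M$ is orbitally rigid. The same conclusion holds if $\mathcal N$ is the orthogonal sum of two nonzero ideals.*

The proof rests on the following property of $\beta$, which holds for all 2-step nilmanifolds. By (7), the linear form $u\mapsto\langle z,\phi u\rangle$ vanishes on $\ker J_z$. So for each $z$ there is a vector $\xi=\xi_z$ with
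$$\langle\xi,J_zu\rangle=\langle z,\phi u\rangle\qquad(u\in\mathcal V).\tag{8}$$

**3.2 Proposition.** *Let $z$ be regular, let $J=J_z$, and let $\xi$ satisfy (8). There are continuous maps $\beta_0,\beta_1:S(\mathcal V)\to\mathcal V$ such that*
$$\beta(v)+\langle\xi,v\rangle v=\beta_0(v)+\beta_1(v),\tag{9}$$
$$\beta_0(e^{sJ}v)=\beta_0(v),\qquad \beta_1(e^{sJ}v)=e^{sJ}\beta_1(v).$$

*Proof.* Use the notation of 2.1(e), and put
$$Y(s)=\beta(v(s))+\langle\xi,v(s)\rangle v(s).$$
Assume for now that all $v_{\theta_j}$ are nonzero.

*Step 1: for some $\delta\in\mathcal Z$,*
$$\ddot Y-J\dot Y=J_\delta v(s).\tag{10}$$

Let $u_\epsilon=v'(p_\epsilon)$ and $\eta_\epsilon=z'(p_\epsilon)/\epsilon$. Then $u_\epsilon\to v$. By (4), $J_{\eta_\epsilon}X\to J_zX$ pointwise, so $\eta_\epsilon\to z$ by 1.4(c). Define
$$X_{u,\eta}(s)=\int_0^se^{\sigma J_\eta}u\,d\sigma,\qquad \sigma_\epsilon(s)=\epsilon\,\tau(s/\epsilon,p_\epsilon),$$
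$$\Delta_\epsilon=|u_\epsilon-v|+|\eta_\epsilon-z|+\epsilon.$$
Integrating (1) gives
$$X_{u_\epsilon,\eta_\epsilon}(\sigma_\epsilon(s))-c_\epsilon X(s)=\epsilon\bigl(B(G^{s/\epsilon}p_\epsilon)-B(p_\epsilon)\bigr).\tag{11}$$
There is a $\kappa>0$ such that $|X(\sigma)-X(s)|\ge\frac12|\sigma-s|$ whenever $|\sigma-s|\le\kappa$. Since $\sigma_\epsilon$ is continuous and $\sigma_\epsilon(0)=0$, equation (11) implies that $\sigma_\epsilon(s)-s=O(\Delta_\epsilon)$ on bounded intervals.

Along a subsequence, $(u_\epsilon-v,\eta_\epsilon-z,\epsilon)/\Delta_\epsilon$ converges to a nonzero triple $(u_1,\eta_1,e)$. Since $|u_\epsilon|^2=1-\epsilon^2|\eta_\epsilon|^2$, we have $u_1\perp v$. Let $Z$ be the derivative of $X_{u,\eta}$ at $(v,z)$ in the direction $(u_1,\eta_1)$. Then
$$Z(0)=0,\quad \dot Z(0)=u_1,\quad \ddot Z-J\dot Z=J_{\eta_1}v(s),\quad \langle\dot Z,v(s)\rangle=0.$$
Divide (11) by $\Delta_\epsilon$, project orthogonally to $v(s)$, and pass to the limit. By 2.10,
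$$\bigl(Z(s)+eB(m,v)\bigr)^{\perp}=e\,\beta(v(s)).$$

Suppose $e=0$. Then $Z=f(s)v(s)$ with $\dot f=0$, so $Z=0$. This gives $u_1=0$ and, by 1.4(c), $\eta_1=0$, a contradiction.

So $e>0$, and $\tilde Y=Z/e+B(m,v)$ has normal component $\beta(v(s))$. By (7) and (8),
$$\frac d{ds}\langle\tilde Y,v(s)\rangle=\langle\beta(v(s)),Jv(s)\rangle=\frac d{ds}\langle\xi,v(s)\rangle.$$
Thus $Y-\tilde Y$ is a constant multiple of $v(s)$. This proves (10) with $\delta=\eta_1/e$.

*Step 2: $\delta=0$ for a dense set of $v$.* Since $Y$ is a bounded solution of (10), it is a finite sum $\sum e^{i\lambda s}Y_\lambda$. Its coefficients satisfy
$$i\lambda(i\lambda-J)Y_\lambda=J_\delta v_\lambda.$$
Together with 1.4(a), this shows that $\delta$ belongs to
$$\mathcal D=\{\eta\in\mathcal Z:\ J_\eta v_0=0,\ \ \partial_\eta\theta_j=0\text{ for all }j\}.$$
It also shows that
$$P_\mu Y_\lambda=-\frac{P_\mu J_\delta v_\lambda}{\lambda(\lambda-\mu)}\qquad(\lambda\ne0,\ \mu\ne\lambda).$$

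Let $\eta\in\mathcal D$. By (7), $\langle J_\eta v(s),Y(s)\rangle=\langle\eta,\phi v(s)\rangle$. The mean of the right side is $\langle\eta,\phi v_0\rangle$. This is zero, because $\phi v_0\in[v_0,\mathcal V]$ and $J_\eta v_0=0$. Computing the mean of the left side with the polarized form of 1.4(b), we obtain
$$\sum_j\frac{|v_{\theta_j}|^2}{\theta_j}\,\partial_\eta\partial_\delta\theta_j=0\qquad(\eta\in\mathcal D).\tag{12}$$

Let $m_j$ be the multiplicity of $i\theta_j$. If the numbers $|v_{\theta_j}|^2$ are proportional to $m_j\theta_j^2$, the bilinear form on $\mathcal D$ in (12) is a positive multiple of the Hessian of $-\operatorname{tr}J_z^2$. It is then positive definite. Its determinant is consequently a nonzero homogeneous polynomial in the $|v_{\theta_j}|^2$.

The space $\mathcal D$ depends only on $z$ and $\mathbb Rv_0$. Hence the form is nondegenerate for a dense set of unit vectors $v$, and for these $\delta=0$.

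*Step 3.* For these $v$, and by continuity for all $v$, we have $Y(s)=y_0+e^{sJ}y_1$ with $y_1\in\operatorname{Im}J$. Let $\beta_0$ be the average of $\beta(v)+\langle\xi,v\rangle v$ under the closure of the group $\{e^{sJ}\}$, acting on the argument. Let $\beta_1$ be the remainder. These maps are continuous, and their values at $v$ are $y_0$ and $y_1$. ∎

*Proof of Theorem 3.1.* Orthogonal invariant subspaces commute. So it suffices to find, in each summand, a vector $\xi^*$ such that $\phi v=[v,\xi^*]$ on that summand. By linearity in $z$, it is enough that $\xi^*$ satisfy (8) on the summand for an open set of $z$.

Equations (7) and (9) survive restriction to a summand followed by projection onto it. In cases (a)–(c) we therefore work on one summand, of dimension $n$. If $n=1$, then $\phi$ vanishes on it by (7), so assume $n\ge2$.

*Case (a).* The hypothesis holds for an open set of regular $z$. By (7)–(9),
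$$\langle\beta_0(v)-\xi,\,Je^{sJ}v\rangle=-\langle\beta_1(v),Jv\rangle.$$
The left side has mean zero in $s$, so it vanishes identically. Since the nonzero eigenvalues are simple, the vectors $Je^{sJ}v$ span $\operatorname{Im}J$ for almost every $v$. Hence $J\beta_0=J\xi$.

Apply $J$ to (9) and average over the unit sphere. The average of $\beta_1$ is fixed by $e^{sJ}$, so it is killed by $J$. Writing $\bar\beta$ for the average of $\beta$, we get
$$J\bar\beta+\tfrac1nJ\xi=J\xi.$$
Take $\xi^*=\frac n{n-1}\bar\beta$, which does not depend on $z$.

For the remaining cases, project (9) orthogonally in $L^2$ of the sphere onto the restrictions of homogeneous quadratic maps. This projection commutes with rotations of the argument and with linear maps on the values. We obtain
$$Q(v)+\langle\xi_z,v\rangle v=Q_0(v)+Q_1(v),\tag{13}$$
where $Q$ is independent of $z$, $Q_0$ is $e^{sJ}$-invariant, and $Q_1$ is $e^{sJ}$-equivariant. We use the same letters for the associated symmetric bilinear maps. Differentiating (13) in the direction $J_zv$ gives
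$$2Q(v,J_zv)+\langle z,\phi v\rangle v=J_zQ_1(v)-\langle\xi_z,v\rangle J_zv.\tag{14}$$
The left side is linear in $z$.

*Case (b).* The hypothesis holds on an open convex cone of regular elements. On this cone $J_z$ is invertible, since $0=0+0$ is excluded. Also $Q_1=0$, since an equivariant bilinear map adds eigenvalues. For $z,\eta$ in the cone, the linearity of (14) gives
$$\langle\xi_{z+\eta}-\xi_z,v\rangle J_zv+\langle\xi_{z+\eta}-\xi_\eta,v\rangle J_\eta v=0.$$
If $J_zv$ and $J_\eta v$ are independent for some $v$, they are independent for an open set of $v$, and so $\xi_z=\xi_\eta$. Otherwise $J_\eta=cJ_z$ for a constant $c\neq0$. Then (7) gives $\langle\eta,\phi v\rangle=c\langle z,\phi v\rangle$, and again $\xi_z=\xi_\eta$. Thus $\xi_z$ is constant on the cone.

*Case (c).* By (8), $\xi_z$ is a rational function of $z$, homogeneous of degree zero. For regular $z$, apply $J_z^{2k-1}$ to (14) and take the divergence in $v$. The divergence of $J_z^{2k}Q_1$ is an $e^{sJ_z}$-invariant linear form, so it is zero. It follows that
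$$\operatorname{tr}(J_z^{2k})\,\langle\xi_z,v\rangle+\langle z,\phi J_z^{2k-1}v\rangle$$
is a polynomial in $z$. The least common denominator of $\xi_z$ therefore divides $\operatorname{tr}J_z^{2k}$ for every $k\ge1$.

The semidefinite form $\operatorname{tr}J_z^2$ has rank at least two. Otherwise all $J_z$ would be proportional, contrary to the hypothesis. This form is thus irreducible over $\mathbb R$. The hypothesis now forces the denominator to be constant, so $\xi_z$ is constant.

*The case of two ideals.* Here $\mathcal V=\mathcal V'\oplus\mathcal V''$ with both summands nonzero, and $\mathcal Z=\mathcal Z'\oplus\mathcal Z''$. Choose the two components of $z$ to have maximal rank, with one much smaller than the other. This gives an open set of regular $z$ for which $J_z|_{\mathcal V'}$ and $J_z|_{\mathcal V''}$ have no common nonzero eigenvalue.

Use (13) on all of $\mathcal V$. For $u\in\mathcal V'$, let $t_Q(u)$ be the trace of $Q(u,\cdot)$ compressed to $\mathcal V''$. Then
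$$t_Q(u)+\tfrac12(\dim\mathcal V'')\langle\xi_z,u\rangle=t_{Q_0}(u)+t_{Q_1}(u).$$
Both terms on the right vanish for $u\in J_z\mathcal V'$. The first vanishes because $Q_0$ pairs only opposite eigenvalues. The second vanishes because $t_{Q_1}$ is an invariant linear form.

So the vector representing $-2t_Q/\dim\mathcal V''$ serves as $\xi^*$ on $\mathcal V'$. Interchanging the two summands completes the proof. ∎

*Proof of Theorem 2.* Fix $\zeta\in\mathcal Z^*$ for which the form $\zeta([\cdot,\cdot])$ on $\mathcal N/\mathcal Z$ has maximal rank. The metrics for which the corresponding skew operator has a repeated nonzero eigenvalue are cut out by a discriminant. This algebraic set is proper, as one sees by putting the form in normal form and scaling its planes independently. Outside it, 3.1(a) applies to $\mathcal V$. ∎

*Proof of Theorem 3.* If $e^{tJ_z}=-\operatorname{Id}$, no eigenvalue of $J_z$ is a sum of two eigenvalues. The same is true if the distinct absolute values of the eigenvalues are rationally independent. So case (1) follows from 3.1(b). Case (2) follows from 2.10. In case (3), $\mathcal V$ splits into invariant planes and lines, and 3.1(a) applies. Case (4) is the last assertion of 3.1. ∎

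**3.3 Corollary.** *Suppose $(N,g)$ satisfies a hypothesis of 3.1, and let $\psi$ be an almost inner derivation which is not inner. In the isospectral family $g_t=(\operatorname{Id}-t\psi)^*g$ on $\Gamma\backslash N$, each geodesic flow is orbit equivalent to at most countably many others.*

*Proof.* Fix $s$. Suppose that orbit equivalences from $g_s$ to $g_t$ and to $g_{t'}$ induce the same automorphism of $\Gamma$. Then there is an orbit equivalence from $g_t$ to $g_{t'}$ inducing the identity. By 3.1, $(t'-t)\psi$ is inner, so $t=t'$. Since $\operatorname{Aut}\Gamma$ is countable, the corollary follows. ∎

**3.4 Remark.** We do not know whether the automorphism in Theorem 1 is always inner. By 3.1, a counterexample must be indecomposable as a metric Lie algebra. It must also contain an irreducible invariant subspace on which every regular $J_z$ has both a repeated nonzero eigenvalue and an eigenvalue that is the sum of two eigenvalues. Equations (7) and (9) remain valid in that case, but we have not shown that they force $\phi$ to be inner.
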